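\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fu}{\mathfrak u}
\newcommand{\eps}{\varepsilon}
\newcommand{\vs}{\varsigma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[A short proof of cavity collapse]{A short proof of cavity collapse
in three-dimensional free-boundary Euler flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luo and Yang showed that a tubular cavity in a bounded ideal fluid can
shrink to a circle in finite time, with the final outer shape and the
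concentrated kinetic energy chosen in advance. We give a short proof of
their theorem, including the collapse law and both curvature asymptotics.
The unknowns are the curvature and the stretching rate of the boundary
meridians, so no equation for the centre of the cavity is needed. One
explicit energy bounds all derivatives, on both boundaries and for every
surface tension $\sigma\ge0$. Smallness follows from a two-by-two system
for each Fourier mode, and the maximum principle controls the interaction
of the two boundaries.
\end{abstract}
\maketitle

\section{Introduction}

An ideal fluid with surface tension $\sigma\ge0$ that occupies a bounded
domain $\Omega_t\subset\R^3$ obeys
\begin{equation}\label{euler}
\begin{cases}
D_tv+\nabla p=0,\quad \nabla\cdot v=0&\text{in }\Omega_t,\\
p=\sigma\cH,\quad \mathcal V_{\partial\Omega_t}=v\cdot n
&\text{on }\partial\Omega_t.
\end{cases}
\end{equation}
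We write $D_t=\partial_t+v\cdot\nabla$, $n$ for the normal pointing out of
the fluid, $\mathcal V_{\partial\Omega_t}$ for the normal speed of the
boundary, and $\cH=\operatorname{div}_{\partial\Omega_t}n$. A flow is
\emph{globally potential} if $v=\nabla\Phi$ with $\Phi$ single valued.
The flows below are axisymmetric in cylindrical coordinates
$(\rho,\phi,z)$. Their boundary consists of a torus $\Gamma_-(t)$, which
encloses a cavity, and an outer torus $\Gamma_+(t)$.

\subsection{Main result}
A nearly circular curve is a polar graph about the centre for which the
radius has no first harmonic. The average of that radius is its
\emph{angular mean radius}. On a closed surface put
$\|f\|_{H^{3/2}_{\rm sp}(\Sigma)}=\|(1-\Delta_\Sigma)^{3/4}f\|_{L^2(\Sigma)}$.

\begin{theorem}[{Luo--Yang \cite[Theorem 1.1]{LY}}]\label{main}
Fix $\sigma\ge0$, $E_c>0$, a smooth bounded simply connected domain
$D_*\Subset\{\rho>0\}$ and a point $c_*=(R_*,z_*)\in D_*$. Rotate $D_*$ and
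$c_*$ about the axis to obtain a solid $\Omega_*$ and a circle $\gamma_*$
of length $L_*=2\pi R_*$. Then \eqref{euler} has a smooth, axisymmetric,
globally potential solution on a finite interval $[0,T)$, with
$\Gamma_\pm(t)$ embedded and disjoint, such that the following hold as
$t\uparrow T$.
\begin{enumerate}
\item $\Gamma_+(t)\to\partial\Omega_*$ smoothly, and $\Gamma_-(t)$ shrinks
to $\gamma_*$.
\item For any fixed $\ell>0$, the angular mean radius $a(t)$ of the inner
meridian satisfies
\[
T-t\sim\frac12\sqrt{\frac{\pi L_*}{E_c}}\,a^2\sqrt{\log\frac\ell a},\qquad
a\sim2^{3/4}\Bigl(\frac{E_c}{\pi L_*}\Bigr)^{1/4}
\frac{(T-t)^{1/2}}{|\log(T-t)|^{1/4}}.
\]
\item $\|\cH\|_{L^2(\Gamma_-)}\sim(2\pi L_*/a)^{1/2}$ and
$\|\cH\|_{H^{3/2}_{\rm sp}(\Gamma_-)}\sim(2\pi^2/R_*)^{1/2}a^{-1}$.
\item The measures $\frac12\mathbf 1_{\Omega_t}|v|^2dx$ converge weakly-$*$
to $E_c/L_*$ times arclength on $\gamma_*$.
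\end{enumerate}
\end{theorem}

The proof uses local well-posedness (Theorem~\ref{local}) and standard
elliptic and Sobolev estimates. It uses no result of \cite{LY}. The further
theorems of that paper, on a reflection symmetric family, are not treated
here.

\subsection{Relation to previous work}

\subsubsection{Cavity collapse}
The logarithmic law was derived asymptotically in \cite{Go}. Schmidt,
Keim, Zhang and Nagel \cite{SKZN} found that the linear shape modes of a
collapsing cylindrical cavity oscillate with constant amplitude. These
modes therefore decay relative to the radius when time is reversed, which
is the stability behind Section~\ref{s:linear}.

The only earlier proof of Theorem~\ref{main} that we know is in \cite{LY};
the sequel \cite{LY2} concerns flows with vorticity. That proof expands
layer potentials, constructs a parametrix for the Dirichlet--Neumann
operator, modulates the centre, and paralinearizes the resulting system.
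It closes four energy estimates, one for each boundary in each of the
cases $\sigma>0$ and $\sigma=0$. The one energy \eqref{energy} replaces
these four, and the other steps are not needed.

Several ideas do come from \cite{LY}. We start from small round cavities,
solve away from the collapse and pass to a limit, and we recover the flux
from energy conservation. The weight $\sqrt\rho$, the size and monotonicity
of the outer Taylor coefficient, and the fact that the leading toroidal
correction lies in the first harmonic also appear there.

\subsubsection{Energy methods for interfaces}
The constant speed parametrization is that of Hou, Lowengrub and Shelley
\cite{HLS}. Ambrose and Masmoudi \cite{AM} used it to obtain estimates for
planar water waves that are uniform in the surface tension. Comparing the
Cauchy integral with the Hilbert transform is standard in that setting
\cite{BHL,AM}, and energies based on curvature are used by Shatah and Zeng
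\cite{SZ1}. Testing against powers of a complex variable goes back to
Richardson's moments \cite{Ri}. We also use two common devices: the cross
term in the energy of a damped wave equation, and interpolation between a
small weak norm and a bounded strong norm.

\subsection{Mechanism and proof strategy}
We reverse time and construct a cavity that grows out of $\gamma_*$.

\emph{Step 1. Choose the unknowns.} Add half of the azimuthal curvature to
the curvature of a meridian, add half of the azimuthal stretching rate to
its stretching rate, and multiply both by $\sqrt\rho$. These two functions
satisfy equations with the same leading terms as in the plane.

\emph{Step 2. Compare with one Green function.} The maximum principle,
applied to $\Phi$, $\Phi_t$ and $\Phi_{tt}$, gives the flux and both Taylor
coefficients. Relative errors of size $1/|\log a|$ are good enough.

\emph{Step 3. Prove smallness in a weak norm.} Stokes' formula linearizes
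the inner equations one Fourier mode at a time. Derivatives may be lost
here, and surface tension is an error term.

\emph{Step 4. Prove boundedness in strong norms.} Only the terms of highest
order matter here. Expansion damps the inner energy, and the outer energy
grows at an integrable rate. Interpolation with Step 3 closes the argument.

\medskip\noindent\textbf{Organization of the paper.}
Sections~\ref{s:dynamics}--\ref{s:energy} carry out these four steps.
Section~\ref{s:limit} proves Theorem~\ref{main}.

\section{Boundary dynamics and scaled variables}\label{s:dynamics}

\subsection{Exact equations}
We use the coordinate $\zeta=\rho+iz$ and regard meridional vectors as
complex numbers, so that $v_\rho=\operatorname{Re}v$. From now on
$\nabla,\Delta$ are planar operators, $\partial,\bar\partial$ are the
Wirtinger derivatives, and $\Gamma_\pm$ also denotes a meridian. The
three-dimensional Laplacian acts on axisymmetric functions as
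\begin{equation}\label{L}
\mathcal L=\Delta+\rho^{-1}\partial_\rho
=m^{-1}\Bigl(\Delta+\frac1{4\rho^2}\Bigr)m,\qquad m=(\rho/R_*)^{1/2}.
\end{equation}
Normalize the potential by $\Phi_t+\frac12|v|^2+p=0$. Since
$\mathcal L\Phi=0$,
\begin{equation}\label{bulk}
\Delta v=-\rho^{-1}\partial_\rho v+\rho^{-2}v_\rho,\qquad
\Delta p=-\rho^{-1}\partial_\rho p-|\nabla v|^2-\rho^{-2}v_\rho^2 .
\end{equation}

Orient each meridian with the fluid on its left. Let $s$ be arclength,
$\tau$ the unit tangent, $n=-i\tau$, and $\tau_s=i\kappa\tau$. Write
$v=V\tau+Bn$ and $v_s=\delta\tau+\omega n$, so that
$\delta=V_s+\kappa B$ and $\omega=B_s-\kappa V$. Put
\[
\fa=-\partial_np,\quad \chi=\frac{n_\rho}{2\rho},\quad
\psi=\frac{v_\rho}{2\rho},\qquad
h=m(\kappa+\chi),\quad u=m(\delta+\psi),\quad w=m\omega .
\]
The mean curvature is $\cH=\kappa+2\chi$.

\begin{lemma}\label{exact}
On each meridian,
\begin{align*}
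D_t\kappa&=-\omega_s-\delta\kappa,\qquad D_tV=\omega B-\sigma\cH_s,\\
D_th&=-w_s-\kappa u+m\psi(2\kappa-\chi),\\
D_tu&=\fa h-\sigma h_{ss}+\tfrac32\sigma(m\chi\tau_\rho/\rho)_s
+\psi u+m(\omega^2-\delta^2-2\psi^2).
\end{align*}
The function $F_0=m\,\partial\bar v$ satisfies
\begin{equation}\label{F0}
\bar\partial F_0=\tfrac38m\rho^{-2}v_\rho\ \text{ in the fluid},\qquad
\tau^2F_0=u+iw\ \text{ on the boundary}.
\end{equation}
\end{lemma}

\begin{proof}
We have $[D_t,\partial_s]=-\delta\partial_s$, $D_t\tau=\omega n$,
$D_tn=-\omega\tau$ and $D_tv=\fa n-\sigma\cH_s\tau$. These give the first
line, and also
\[
D_t\delta=\fa\kappa-\sigma\cH_{ss}+\omega^2-\delta^2,\quad
D_t\chi=-\frac{\omega\tau_\rho}{2\rho}-2\psi\chi,\quad
D_t\psi=\fa\chi-\frac{\sigma\cH_s\tau_\rho}{2\rho}-2\psi^2 .
\]
The equations for $h,u$ follow from $D_tm=m\psi$, $m_s=m\tau_\rho/(2\rho)$
and $m\cH_s=h_s-\frac32m\chi\tau_\rho/\rho$. Next,
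$\bar\partial\bar v=\partial v=-(v+\bar v)/(4\rho)$ and
$\bar\partial m=m/(4\rho)$. The two terms of $\bar\partial F_0$ containing
$\partial\bar v$ cancel, which leaves the first identity in \eqref{F0}.
The second follows from
$\delta+i\omega=\tau\bar v_s=\tau^2\partial\bar v+\bar\partial\bar v$.
\end{proof}

\subsection{Scaled variables}
Parametrize $\Gamma_\pm$ by $X_\pm(t,\alpha)$, $\alpha\in\T=\R/2\pi\mathbb Z$,
with constant speed $a_\pm(t)$, so that $\alpha=0$ follows a fluid particle.
Primes denote $\alpha$ derivatives. Let $c(t)$ be the mean of $X_-$, and put
\[
a=a_-,\qquad Y=\log\frac1a,\qquad \eps=a^{2/3},\qquad
q=-\frac1{2\pi L_*}\int_{\Gamma_-}v\cdot n\,dS,
\]
where $dS$ is area on the torus. Section~\ref{s:limit} shows that this $a$
is asymptotic to the angular mean radius.

Set $q_-=q$ and $q_+=1$. The \emph{scaled variables} at $\Gamma_\pm$ are
\[
y=\frac{\zeta-c}{a_\pm},\quad Z=\frac{X_\pm-c}{a_\pm},\quad
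d\xi=\frac{q_\pm}{a_\pm^2}\,dt,\quad \vs=\frac{\sigma a_\pm}{q_\pm^2},
\]
together with the following quantities, which keep their old names:
\[
\frac\rho{a_\pm},\quad a_\pm(\kappa,\chi,h,\cH),\quad
\frac{a_\pm}{q_\pm}(v,V,B),\quad
\frac{a_\pm^2}{q_\pm}(\delta,\omega,\psi,u,w),\quad
\frac{a_\pm^2}{q_\pm^2}\,p,\quad\frac{a_\pm^3}{q_\pm^2}\,\fa .
\]
The weight $m$ is not rescaled. Identities without time derivatives keep
their form, and $Z'=\tau$. Put $\lambda=\partial_\xi\log a_\pm$ and
$\mu=\partial_\xi\log q_\pm$. Then $\lambda$ is the mean of $\delta$, and
the scaled material derivative is $\cD=\partial_\xi+b\,\partial_\alpha$
with $b=\int_0^\alpha(\delta-\lambda)$. We have
$\vs_\xi=(\lambda-2\mu)\vs$, and Lemma~\ref{exact} becomes
\begin{align}
\cD\kappa&=(\lambda-\delta)\kappa-\omega',\qquad
\cD V=(\lambda-\mu)V+\omega B-\vs\cH',\label{kV}\\
\cD h&=\lambda h-w'-\kappa u+m\psi(2\kappa-\chi),\label{h}\\
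\cD u&=(2\lambda-\mu+\psi)u+m(\omega^2-\delta^2-2\psi^2)
+\fa h-\vs h''+\tfrac32\vs(m\chi\tau_\rho/\rho)'.\label{u}
\end{align}

\subsection{Initial data and bootstrap assumptions}
Let $X_*$ parametrize $\partial D_*$ counterclockwise with constant speed.
Suppose that $X_+$ is $C^{10}$-close to $X_*$ and that $|c-c_*|\le2a$. In
the region enclosed by $\Gamma_+$, define the Green function
\[
G=-m^{-1}\log|\zeta-c|+G_0,\qquad
\mathcal LG_0=\frac{\log|\zeta-c|}{4m\rho^2},\qquad G|_{\Gamma_+}=0.
\]
By \eqref{L}, $\mathcal LG=0$ away from $c$. The $W^{2,4}$ estimate gives
$\|G_0\|_{C^1}\le C$. Thus, with $y=(\zeta-c)/a$,
\begin{equation}\label{G}
G=Y+O(1),\qquad a\nabla G=-y/|y|^2+O(aY)\qquad(\tfrac12\le|y|\le3).
\end{equation}
The flux of $-\nabla G$ out of any torus around the pole is $2\pi L_*m(c)$.
Moreover $G>0$, and $-\partial_nG\asymp1$ on $\Gamma_+$ by Harnack's
inequality and Hopf's lemma.

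Let $0<a_0\le\bar a/2$ and $Y_0=\log(1/a_0)$. At $t=0$ take $X_+=X_*$, let
$\Gamma_-$ be the circle $|\zeta-c_*|=a_0$, and set
\begin{equation}\label{data}
\Phi=-q_0G,\qquad q_0=\bigl(E_c/(\pi L_*Y_0)\bigr)^{1/2}.
\end{equation}
Then $q(0)=q_0$. On $\Gamma_-$, in scaled variables, put $K=\kappa+1$ and
$N=B+1$. By \eqref{G} and interior estimates for \eqref{bulk},
\begin{equation}\label{init}
K=0,\qquad \|V\|_{C^j}+\|N\|_{C^j}\le C_ja_0Y_0
\qquad\text{at }t=0,\text{ for all }j.
\end{equation}
In Sections~\ref{s:elliptic}--\ref{s:energy} we consider the solution with
these data on an interval $[0,t_1)$ on which $a<\bar a$, $q>0$ and
\begin{gather}
\|K\|_{C^{10}}+\|V\|_{C^{10}}+\|N\|_{C^{10}}\le\eps
\quad\text{on }\Gamma_-,\tag{B1}\\
\|X_+-X_*\|_{C^{10}}+\|\Phi\circ X_+\|_{C^{10}}\le a,\tag{B2}\\
\tfrac12E_c\le\pi L_*q^2Y\le2E_c.\tag{B3}
\end{gather}
The number $\bar a$ is small. Constants may depend on $D_*,c_*,\sigma,E_c$
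and on Sobolev indices, but not on $a_0$, $\bar a$ or $t_1$.

\section{Two-scale elliptic estimates}\label{s:elliptic}

By (B1) there is a circle $Z_0=e^{i(\theta_0(t)-\alpha)}$ such that, on
$\Gamma_-$ in scaled variables,
\begin{equation}\label{round}
Z-Z_0,\ v-Z_0=O(\eps)\ \text{in }C^{10},\qquad
\delta-1,\ \omega,\ \lambda-1,\ b=O(\eps)\ \text{in }C^9.
\end{equation}
Also $\vs=O(aY)$ there. Since $aa_t=\lambda q$, particles on $\Gamma_-$
have speed $(1+O(\eps))a_t$. Hence
\begin{equation}\label{clock}
|X_--c_*|\le2a,\qquad dt/da\asymp a\sqrt Y,\qquad t\le Ca^2\sqrt Y .
\end{equation}

Fix $d=\frac12\operatorname{dist}(c_*,\partial D_*)$. Let $\cU_-$ be the
part of the meridional fluid domain where $|\zeta-c|<2a$, and $\cU_+$ the
part where $|\zeta-c_*|>d$. Each of these collars lies between a meridian
and a circle. In this section norms are scaled on $\Gamma_-,\cU_-$ and
unscaled on $\Gamma_+,\cU_+$. Schauder estimates \cite{GT} are applied on
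slightly larger collars. Near the two circles, the resulting bounds
therefore hold for derivatives of every order.

\begin{proposition}\label{velocity}
We have $|\Phi+qG|\le Cq$ in the fluid, and
\[
\frac12\int_{\Omega_t}|v|^2dx=\pi L_*q^2(Y+O(1)),\qquad
\|\Phi\|_{C^9(\cU_+)}\le Cq.
\]
The scaled velocity satisfies $\|v-y/|y|^2\|_{C^9(\cU_-)}\le C\eps$.
\end{proposition}

\begin{proof}
On $\Gamma_-$ we have $\Phi=\Phi_0+O(q\eps)$, where $\Phi_0$ is the value
at $\alpha=0$. Green's identity
$\int_{\partial\Omega_t}\Phi\,\partial_nG=\int_{\Gamma_-}G\,\partial_n\Phi$,
together with \eqref{G} and (B2), gives $m(c)\Phi_0=-qY+O(q)$. As
$m(c)=1+O(a)$, we get $\Phi+qG=O(q)$ on the boundary, and so in the fluid.
Schauder estimates give the bound on $\cU_+$. The energy formula follows
from $\int|v|^2=\int_{\partial\Omega_t}\Phi\,\partial_n\Phi$.

The Cartesian components of $v+q\nabla G$ are harmonic in $\Omega_t$ and
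are $O(\eps q/a)$ on the boundary, hence everywhere. In scaled variables,
$v-y/|y|^2$ is thus $O(\eps)$ for $|y|\le3$. It solves the first equation
of \eqref{bulk} up to a smooth source of size $O(a)$. Schauder estimates
and \eqref{round} finish the proof.
\end{proof}

\begin{proposition}\label{pressure}
Put $S_+=q^2/(a^2Y)$. Then $\int_0^{t_1}S_+\,dt\le C$ and
$\|p\|_{C^7(\cU_+)}\le CS_+$. On $\Gamma_+$ we have $\fa\asymp S_+$ and
$D_t\fa\le0$. In the scaled inner variables, $\|p\|_{C^7(\cU_-)}\le C$ and
\[
|\fa-1|+|\cD\fa|+|\mu|+|\mu_\xi|\le C/Y .
\]
\end{proposition}

\begin{proof}
By \eqref{clock}, $S_+\,dt\asymp Y^{-3/2}|dY|$, which is integrable.

\emph{Step 1. A barrier estimate.}
Suppose that $\mathcal Lf=0$ in the fluid. Suppose also that, in $C^{j+1}$,
$f=f_0+O(1/Y)$ on $\Gamma_-$ and $f=O(a)$ on $\Gamma_+$, where $f_0$ is a
fixed number and $2\le j\le7$. The maximum principle gives
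$|f-f_0G/Y|\le C(G/Y^2+a)$. By \eqref{G} and Schauder estimates,
\begin{equation}\label{barrier}
\|f-f_0\|_{C^j(\cU_-)}+\|Yf-f_0G\|_{C^j(\cU_+)}\le C/Y .
\end{equation}

\emph{Step 2. The first time derivative.}
On the boundary $\Phi_t=-\frac12|v|^2-\sigma\cH$. So \eqref{barrier}
applies to $f=a^2\Phi_t/q^2$ with $f_0=-\frac12$ and $j=7$. This gives the
bounds for $p$. Now use $\fa=n\cdot D_tv$ and
$D_tv=\nabla\Phi_t+(v\cdot\nabla)v$. On $\Gamma_+$ we obtain
$\fa=S_+(-\frac12\partial_nG+O(1/Y))$. On $\cU_-$ the scaled acceleration
is $-y/|y|^4+O(1/Y)$ in $C^6$, so the scaled $\fa$ is $1+O(1/Y)$.

\emph{Step 3. The second time derivative.}
On the boundary
$\Phi_{tt}=-v\cdot D_tv-\sigma D_t\cH-v\cdot\nabla\Phi_t$, and $D_t\cH$ was
computed in the proof of Lemma~\ref{exact}. So \eqref{barrier} applies to
$f=a^4\Phi_{tt}/q^3$ with $f_0=1$ and $j=5$. Computing the flux through a
fixed torus in the outer collar gives $q_t=O(S_+)$ and
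$q_{tt}=O(qS_+/a^2)$. Thus $\mu=a^2q_t/q^2$ and $\mu_\xi$ are $O(1/Y)$.
Finally,
\[
D_t\fa=n\cdot\bigl(\nabla\Phi_{tt}+2(v\cdot\nabla)\nabla\Phi_t
+(\nabla\Phi_t\cdot\nabla)v+(v\cdot\nabla)^2v\bigr)-\omega\,\tau\cdot D_tv .
\]
On $\Gamma_+$ this equals $qa^{-2}S_+(\partial_nG+O(1/Y))<0$. On
$\Gamma_-$ the term $(v\cdot\nabla)^2v$ dominates, and
$a^5q^{-3}D_t\fa=-3+O(1/Y)$. For the scaled coefficient this says
$\cD\fa=(3\lambda-2\mu)\fa-3+O(1/Y)=O(1/Y)$.
\end{proof}

\section{Linearized estimates for the cavity}\label{s:linear}

In this section we use the scaled inner variables in the whole fluid
domain. We write $\|\cdot\|_r$ for the norm of $H^r(\T)$, and
$\hat f_j=\frac1{2\pi}\int_\T fe^{ij\alpha}d\alpha$.

\begin{proposition}\label{low}
We have $\|(K,V,N)\|_{-4}\le CaY$ and $\|K\|_{-4}\le C(a^{4/3}+a_0Y_0)$.
\end{proposition}

\begin{proof}
\emph{Step 1. The normal velocity.} For $j\ge1$ we claim that
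\begin{equation}\label{moment}
\hat N_j=i\hat V_j+\frac{\hat K_j}{j+1}+O(r_j),\qquad
r_j=j\eps^2+aY\mathbf 1_{j=1}.
\end{equation}
If $j>1/\eps$, this follows from (B1). Let $j\le1/\eps$, and put
$\Psi=m(\Phi-\Phi_0)/q$. By \eqref{L} and Proposition~\ref{velocity},
$|\Delta\Psi|\le Ca^2Y$ in the fluid and $|\nabla\Psi|\le CaY$ on
$\Gamma_+$. Stokes' formula gives
\[
\oint_{\Gamma_-\cup\Gamma_+}2\,\partial\Psi\;y^{-j}\,dy
=i\iint\Delta\Psi\;y^{-j}.
\]
The fluid lies in $1-C\eps\le|y|\le C/a$, and $(1-C\eps)^{-j}\le C$. Thus
the right side is $O(aY)$ for $j=1$ and $O(a^2Y^2)$ for $j\ge2$. The
integral over $\Gamma_+$ is $O(Y(a/d)^j)$ and obeys the same bounds.
On $\Gamma_-$ we have $2\,\partial\Psi\,dy=(m(V+iB)+O(a\eps))\,d\alpha$.
Subtracting $\oint_{\Gamma_-}y^{-j-1}dy=0$, we find
\[
\int_\T\bigl(V+iN-\varpi-i(m-1)\bigr)Z^{-j}\,d\alpha=O(r_j),\qquad
\varpi=Z'/Z+i .
\]
The bracket is $O(\eps)$ and $Z^{-j}=Z_0^{-j}+O(j\eps)$, so $Z^{-j}$ may be
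replaced by $e^{ij\alpha}$. Up to $O(a\eps)$, the function $m-1$ is a
trigonometric polynomial of degree one and size $O(a)$, so it contributes
$O(r_j)$. Finally $Z''=i\kappa Z'$ gives $\varpi'=K+i\varpi+O(\eps^2)$, that
is, $\hat\varpi_j=i\hat K_j/(j+1)+O(\eps^2)$. This proves \eqref{moment}.

\emph{Step 2. Evolution of one mode.}
Insert $\delta=1+V'-K-N+KN$ and $\omega=N'+V-KV$ in \eqref{kV}. Since
$\vs\cH'=O(aY\eps)=O(\eps^2)$, we obtain, uniformly in $\alpha$,
\[
K_\xi=1-\lambda-K-N-N''+O(\eps^2),\qquad V_\xi=-\mu V-N'+O(\eps^2).
\]
For $j\ge1$ put $x=\hat K_j/(j+1)$ and $\beta=x+i\hat V_j$. By
\eqref{moment},
\[
x_\xi=-x+(j-1)\beta+O(jr_j),\qquad
\beta_\xi=-(1-\mu)x-(1+\mu)\beta+O(r_j).
\]
Let $A^2=(1-\mu)|x|^2+j|\beta|^2$. As $\mu$ and $\mu_\xi$ are small,
\[
(A^2)_\xi=-(2-2\mu+\mu_\xi)|x|^2-2(1-\mu)\operatorname{Re}(\bar x\beta)
-2j(1+\mu)|\beta|^2+O(jr_jA)\le Cjr_jA .
\]
Since $d\xi\asymp da/a$, we have $\int r_j\,d\xi\le Cr_j$. With
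\eqref{init} and \eqref{moment} this yields
\[
|\hat K_j|+|\hat V_j|+|\hat N_j|
\le Cj^3(\eps^2+a_0Y_0+aY\mathbf 1_{j=1}).
\]
The functions are real, so the negative modes are covered as well.

\emph{Step 3. The lowest modes.}
The total curvature is $-2\pi$ and $\Phi$ is single valued, so
$\hat K_0=\hat V_0=0$. By the definition of $q$, the mean of $m^2B$ is
$-1$, so $\hat N_0=O(a)$. The first bound follows, because
$\eps^2+a_0Y_0\le2aY$. The meridian is closed, so
$\int K\tau=\int(Z'-i\tau')=0$. As $\tau=-iZ_0+O(\eps)$, this gives
$\hat K_1=O(\eps^2)$ and proves the second bound.
\end{proof}

\section{Nonlinear energy estimates}\label{s:energy}

We treat the two meridians together, each in its own scaled variables and
with its collar $\cU$. Put $(\eta,S)=(1/Y,1)$ on $\Gamma_-$ and
$(\eta,S)=(1,S_+)$ on $\Gamma_+$. Section~\ref{s:elliptic} gives
\begin{equation}\label{coeff}
\begin{gathered}
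\|Z\|_{C^{10}}+\|v\|_{C^8(\cU)}+\vs\le C,\qquad\|p\|_{C^7(\cU)}\le CS,
\qquad\fa\asymp S,\qquad\cD\fa\le C\eta S,\\
\delta-1,\ \omega,\ \lambda-1,\ \mu,\ b=O(\eta)\quad\text{in }C^7(\T).
\end{gathered}
\end{equation}
The functions $m-1$ and $1/\rho$ of $y\in\cU$ are $O(\eta)$, with all their
derivatives.

\subsection{Tame estimates and the Cauchy integral}
Let $|D|$ be the Fourier multiplier with symbol $|j|$. We use interpolation
and Moser's product and composition estimates freely
\cite[Chapter 13]{Ta}. For $0\le r\le1$ we also have
\begin{gather}
\|(fg)^{(k)}-fg^{(k)}-gf^{(k)}\|_r
\le C(\|f\|_2\|g\|_{k+r-1}+\|g\|_2\|f\|_{k+r-1}),\label{leibniz}\\
\|[|D|,f]g\|_r\le C\|f\|_3\|g\|_r,\qquad
\Bigl|\int fg'\,|D|g\Bigr|\le C\|f\|_3\|g\|_0^2 .\label{comm}
\end{gather}
These follow on the Fourier side from the inequalities
$|(j+l)^k-j^k-l^k|\le C|jl|(|j|+|l|)^{k-2}$,
$\bigl||j+l|-|l|\bigr|\le|j|$ and $\bigl|j|l|+l|j|\bigr|\le(j+l)^2$.

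Let $\mathscr C$ be the circle in $\partial\cU$. For integers $l\ge3$ the
usual tame trace and elliptic estimates are
\begin{align}
\|f\circ Z\|_{l-1/2}&\le C\bigl(\|f\|_{H^l(\cU)}
+\|f\|_{C^1(\cU)}\|Z\|_l\bigr),\label{trace}\\
\|f\|_{H^l(\cU)}&\le C\bigl(\|\Delta f\|_{H^{l-2}(\cU)}
+\|f\circ Z\|_{l-1/2}+\|f\|_{H^l(\mathscr C)}
+\|f\|_{C^2(\cU)}\|Z\|_l\bigr).\label{elliptic}
\end{align}
To obtain them, extend the difference between $Z$ and the smooth reference
curve with a cutoff. This gives a diffeomorphism from a reference annulus
onto $\cU$. It and its inverse are bounded in $C^{10}$, and in $H^l$ by
$C\|Z\|_l$. Then \eqref{trace} is the chain rule followed by the trace
theorem. The Laplacian takes divergence form with coefficients bounded in
$C^9$, and in $H^{l-1}$ by $C\|Z\|_l$. Tangential differentiation with
Moser's commutator estimate, followed by solving for the normal
derivatives, gives \eqref{elliptic}; compare \cite[Section 2]{La}.

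\begin{lemma}\label{cauchy}
Let $r\ge3$ with $2r$ an integer, and let $l\in\{1,2\}$. If $F$ is a
function on $\overline\cU$ and $\tau^lF\circ Z=f+ig$ with $f,g$ real, then
\[
\|g'-|D|f\|_{r-1}\le C\bigl(\|\bar\partial F\|_{H^{\lfloor r\rfloor}(\cU)}
+\|F\|_{C^3(\cU)}\|Z\|_{r+1}\bigr).
\]
\end{lemma}

\begin{proof}
Let $P$ project onto the span of $e^{ij\alpha}$, $j<0$, and put
$\varphi=F\circ Z$. Then $g'-|D|f=-2\operatorname{Re}|D|P(\tau^l\varphi)$.
In $P(\tau^l(1-P)\varphi)$ the frequency of $\tau^l$ is at least as large
in modulus as the output frequency. Hence
$\|P(\tau^l\varphi)\|_r\le C(\|P\varphi\|_r+\|\varphi\|_1\|Z\|_{r+1})$, and
it suffices to estimate $\|P\varphi\|_r$.

\emph{Step 1. Reduction to holomorphic functions.}
Extend $\bar\partial F$ with compact support by Stein's operator, whose
bounds depend only on the Lipschitz character of $\cU$
\cite[Chapter VI]{St}. Convolving with $1/(\pi y)$ gives $F_1$ with
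$\bar\partial F_1=\bar\partial F$ in $\cU$ and
$\|F_1\|_{H^{j+1}(\cU)}\le C_j\|\bar\partial F\|_{H^j(\cU)}$ for all $j$.
In particular $\|F_1\|_{C^1}\le C\|F\|_{C^3}$, and \eqref{trace} bounds
$\|F_1\circ Z\|_r$ as required. It remains to prove
$\|P\varphi\|_r\le C\|F\|_{C^1}\|Z\|_{r+1}$ for holomorphic $F$.

\emph{Step 2. Cauchy's theorem.}
After the inversion $y\mapsto1/y$ in the inner case, $Z$ runs
counterclockwise and $\cU$ lies inside it. The quotient
\[
Q(\alpha,\beta)=\frac{Z(\beta)-Z(\alpha)}{e^{i\beta}-e^{i\alpha}}
\]
is bounded in $C^1$ and bounded away from zero. It is symmetric and has
winding number zero along the diagonal, so $\log Q$ is defined on $\T^2$.
The mode $e^{ij\alpha}$ of $Z$ contributes to $Q$ a sum of $|j|$
exponentials, with frequencies at most $|j|$ and total degree $j-1$.
Parseval's identity and Moser's estimates give
$\|\log Q\|_{H^r(\T^2)}\le C\|Z\|_{r+1}$. Apply Cauchy's theorem on $\cU$
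to $(F(y)-\varphi(\alpha))/(y-Z(\alpha))$, and use
\[
\frac{Z'(\beta)}{Z(\beta)-Z(\alpha)}
=\frac{ie^{i\beta}}{e^{i\beta}-e^{i\alpha}}+\partial_\beta\log Q .
\]
With $\mathscr C$ oriented as part of $\partial\cU$, the result is
\[
2\pi i\,P\varphi(\alpha)=-\int_\T\varphi'(\beta)\log Q(\alpha,\beta)\,d\beta
+\int_{\mathscr C}\frac{F(y)\,dy}{y-Z(\alpha)} .
\]
The last term is a smooth function of $Z(\alpha)$. Both terms therefore
have the required bound.
\end{proof}

\subsection{The differentiated system}
Fix an integer $k\ge10$ and put
\[
M=1+\|h\|_k+\sqrt\vs\,\|h\|_{k+1}+\|u\|_{k+1/2}.
\]

\begin{lemma}\label{norms}
We have $\|Z\|_{k+2}+\sqrt\vs\,\|Z\|_{k+3}+\|v\|_{k+3/2}
+\|v\|_{H^{k+2}(\cU)}\le CM$.
\end{lemma}

\begin{proof}
We absorb lower norms by interpolation throughout. The equation
$Z''=i(h/m-\chi)Z'$ gives $\|Z\|_{r+2}\le C(1+\|h\|_r)$. By \eqref{bulk}
and \eqref{elliptic}, $\|v\|_{H^l(\cU)}\le C(\|v\|_{l-1/2}+\|Z\|_l)$.
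Lemma~\ref{cauchy} for $F_0$, with $r=k+\frac12$, now gives
$\|w\|_{k+1/2}\le C(M+\|v\|_{k-1/2})$. Since $v'=((u-iw)/m-\psi)\tau$, we
get $\|v\|_{k+3/2}\le C(M+\|v\|_{k+1/2})$, and the lemma follows.
\end{proof}

In particular, $\|(\delta,\omega,b')\|_{k+1/2}\le CM$. By interpolation
with \eqref{coeff}, there is $\theta=\theta(k)<1$ with the following
property: \emph{every norm just bounded by $CM$, including those weighted
by $\sqrt\vs$, is $O(M^\theta)$ once its index is lowered by $\frac12$}.

Put $\fu=u^{(k)}$ and $\fh=h^{(k)}-\fh_*$. Here $\fh_*=0$ on $\Gamma_-$,
and $\fh_*=h^{(k)}|_{t=0}$ on $\Gamma_+$, a smooth function determined by
$X_*$. Write $\varkappa=h/m$ and $\|f\|_\vs=\|f\|_0+\sqrt\vs\,\|f\|_1$.

\begin{lemma}\label{system}
We have
\begin{equation}\label{sys}
\cD\fh=-(|D|+\kappa)\fu-2\fh+f,\qquad
\cD\fu=\fa\fh-\vs\fh''-\vs\varkappa|D|\fh+g,
\end{equation}
with $\|f\|_\vs+S^{-1}\|g\|_{1/2}\le C(\eta M+M^\theta)$.
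\end{lemma}

\begin{proof}
Subtracting $\fh_*$ changes $f$ by $O(1)$ and $g$ by $O(S)$, so we may take
$\fh_*=0$. Differentiate \eqref{h} and \eqref{u} $k$ times. In each
equation, $\approx$ denotes equality up to terms allowed in its source. By
\eqref{leibniz}, the commutators with $b\,\partial_\alpha$ are allowed,
since $\|b\|_2\le C\eta$ and $\|b\|_{k+1}\le CM^\theta$.

\emph{Step 1. The first equation.}
We have $\kappa^{(k)}\approx\fh$, $u=1+O(\eta)$ and $\psi=O(\eta)$. By
\eqref{leibniz},
\[
\bigl(\lambda h-\kappa u+m\psi(2\kappa-\chi)\bigr)^{(k)}
\approx(\lambda-u)\fh-\kappa\fu\approx-\kappa\fu .
\]
It remains to show that $w^{(k+1)}\approx|D|\fu+2\fh$. We use
Lemma~\ref{cauchy} with $l=2$ and $r=k+1,k+2$. By \eqref{F0} and
Lemma~\ref{norms}, $\|\bar\partial F_0\|_{H^{k+2}(\cU)}\le C\eta M$. On
$\Gamma_+$, where $\eta=1$ and $\fh\approx0$, take $F=F_0$. On $\Gamma_-$
take $F=F_0+y^{-2}$, which is $O(\eta)$ in $C^3$ by
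Proposition~\ref{velocity}. With $J=\tau^2/Z^2=-1+O(\eta)$, the lemma gives
\[
(w+\operatorname{Im}J)^{(k+1)}\approx|D|(u+\operatorname{Re}J)^{(k)} .
\]
Now $J'=2i\kappa J-2\tau^3/Z^3$, so $J^{(k+1)}\approx-2i\fh$. Thus
$\operatorname{Im}J^{(k+1)}\approx-2\fh$ and
$|D|\operatorname{Re}J^{(k)}\approx0$, which proves the claim.

\emph{Step 2. The second equation.}
The first two terms of \eqref{u} contribute
$(2\lambda-\mu+\psi-2\delta)\fu+2m\omega\omega^{(k)}\approx0$, since both
coefficients are $O(\eta)$. The contribution of the last term is at most
$C\vs\|Z\|_{k+5/2}\le CM^\theta$ in $H^{1/2}$. To treat $\fa h$, note that
\eqref{bulk} and \eqref{elliptic} give
\[
\|p\|_{H^{k+1}(\cU)}+\|\Delta p\|_{H^k(\cU)}
\le C\bigl(\vs\|\cH\|_{k+1/2}+\|v\|_{H^{k+1}(\cU)}+S\|Z\|_{k+1}\bigr)
\le CSM^\theta .
\]
Apply Lemma~\ref{cauchy} with $r=k+\frac12$ to $F=2\,\partial p$, for which
$\bar\partial F=\frac12\Delta p$ and $\tau F=\vs\cH'-i\fa$. We get
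$\|\fa+\vs|D|\cH\|_{k+1/2}\le CSM^\theta$, and in particular
$\|\fa\|_{k-1/2}\le CSM^\theta$. Since $\cH=h/m+\chi$, \eqref{leibniz} and
\eqref{comm} give
\[
(\fa h)^{(k)}\approx\fa\fh-\vs h|D|\cH^{(k)}
\approx\fa\fh-\vs h|D|(\fh/m)\approx\fa\fh-\vs\varkappa|D|\fh .\qedhere
\]
\end{proof}

\subsection{The energy estimate}

\begin{proposition}\label{high}
For a smooth solution and every $k\ge10$, we have $M\le C_k$ on both
meridians throughout $[0,t_1)$.
\end{proposition}

\begin{proof}
Define
\begin{equation}\label{energy}
E=C_0+\int_\T\bigl(\fa\fh^2+\vs\fh'^2+\fu|D|\fu
+(\kappa+\varkappa)\fu^2+\fh\fu\bigr)\,d\alpha .
\end{equation}
Since $\|\fu\|_0\le CM^\theta$, a large constant $C_0=C_0(k)$ gives
$C^{-1}M^2\le E\le CSM^2$. Initially $E\le C$. On $\Gamma_-$ this follows
from \eqref{init}, and on $\Gamma_+$ from \eqref{data} and $\fh=0$.

\emph{Step 1. The differential inequality.}
Put $\mathcal R=S(\eta M^2+M^{1+\theta})$. Write
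$\partial_\xi=\cD-b\,\partial_\alpha$, integrate by parts, and use
\eqref{coeff}, \eqref{comm} and $\vs_\xi=(1+O(\eta))\vs$. This gives
\[
E_\xi\le\int\Bigl(\vs\fh'^2+(2\fa\fh-2\vs\fh''+\fu)\,\cD\fh
+\bigl(2|D|\fu+2(\kappa+\varkappa)\fu+\fh\bigr)\cD\fu\Bigr)+C\mathcal R .
\]
Insert \eqref{sys}. The sources contribute $O(\mathcal R)$, and the two
products $\pm2(\fa\fh-\vs\fh'')|D|\fu$ cancel. Since
$\|\fu\|_0+\sqrt\vs\,\|\fh\|_0\le CM^\theta$, the products of $\fu$ with
$\fu$, $\fh$, $\fa\fh$ or $\vs|D|\fh$ contribute $O(\mathcal R)$, and so
does $\vs\varkappa\fh|D|\fh$. The other mixed terms add up to
\[
-2\vs\int\varkappa\bigl(\fu\fh''+|D|\fu\;|D|\fh\bigr)
=2\vs\int[|D|,\varkappa]\fu\;|D|\fh=O(\mathcal R).
\]
What is left is
\begin{equation}\label{Eineq}
E_\xi\le-\int\bigl(3\fa\fh^2+2\vs\fh'^2+\fu|D|\fu\bigr)
+CS(\eta M^2+M^{1+\theta}).
\end{equation}

\emph{Step 2. Integration.}
On $\Gamma_+$, \eqref{Eineq} gives $E_t\le CS_+E$, and $\int S_+dt\le C$.
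On $\Gamma_-$, it gives $E_\xi\le(C/Y-2\nu)E+C$ for some $\nu=\nu(k)>0$, by
Young's inequality. As $Y_\xi\le-\frac12$, the coefficient is below $-\nu$
except on a $\xi$ interval of length at most $2C/\nu$. In both cases $E$
stays bounded, with no condition on $\bar a$ that depends on $k$.
\end{proof}

\section{Approximation and singular limit}\label{s:limit}

\subsection{Existence up to a fixed radius}
Let $l$ be a large multiple of $3$. A \emph{state of class $l$} is a bounded
connected domain with a divergence-free velocity in $H^l$. Its boundary is
of class $H^{l+1}$ if $\sigma>0$. If $\sigma=0$, its boundary is of class
$H^l$ and $-\partial_np>0$ there. We use the following local theory, from
\cite[Theorem B]{SZ3} for $\sigma>0$ and \cite{IPTT} for $\sigma=0$; see
also \cite{CS}.

\begin{theorem}\label{local}
Each state of class $l$ launches a unique local solution of \eqref{euler}
that is continuous in this class. The solution continues as long as these
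norms stay bounded, the boundary stays uniformly embedded and, if
$\sigma=0$, $-\partial_np$ has a positive lower bound.
\end{theorem}

\begin{proposition}\label{closed}
If $\bar a$ is small, then for every $a_0\le\bar a/2$ the solution with
data \eqref{data} is smooth and satisfies \textup{(B1)--(B3)} until
$a=\bar a$. Moreover,
\begin{equation}\label{improved}
\|X_+-X_*\|_{C^0}\le Ct,\qquad \pi L_*q^2Y=E_c+O(1/Y).
\end{equation}
\end{proposition}

\begin{proof}
If $\sigma=0$, the initial pressure is superharmonic, is not identically
zero, and vanishes on the boundary, so $-\partial_np>0$. Thus
Theorem~\ref{local} applies for all $\sigma\ge0$. Uniqueness and Kelvin's
theorem keep the flow axisymmetric and globally potential. Fix one large
class. Let $[0,t_1)$ be the maximal interval on which the solution exists
in this class with $a<\bar a$, $q>0$ and (B1)--(B3). Then $t_1>0$ by
\eqref{init}, and $t_1<\infty$ by \eqref{clock}.

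\emph{Step 1. Smoothness.}
The data belong to every class $l=k+2$. Lemmas~\ref{norms}
and~\ref{system} use only the regularity of that class, and $M$ controls
its norms for fixed $a_0$. Apply a Friedrichs mollifier in $\alpha$ to
\eqref{sys}. Its commutator with multiplication by a $C^6$ function gains
one derivative, uniformly. So the mollified pair solves \eqref{sys} with
$\|f\|_\vs+S^{-1}\|g\|_{1/2}\le CM$, and its energy satisfies
$E_\xi\le CSM^2$ by the computation above. Integrate and remove the
mollifier. Gr\"onwall's inequality bounds $M$ in terms of $k$ and $a_0$.
By Theorem~\ref{local} and Proposition~\ref{pressure}, the solution lies
in every class up to time $t_1$ and continues past $t_1$. In particular,
Proposition~\ref{high} applies.

\emph{Step 2. Closing the bootstrap.}
By Proposition~\ref{high} and Lemma~\ref{norms}, the functions in (B1) and
(B2) are bounded in every $H^k$. Interpolate, using one large fixed $k$.
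By Proposition~\ref{low}, the left side of (B1) is at most
$C(aY)^{9/10}\le\eps/2$. On $\Gamma_+$, the quantities $v$, $b$ and
$D_t\Phi=\frac12|v|^2-\sigma\cH$ are bounded. Hence $X_+-X_*$ and
$\Phi\circ X_+$ are $O(t)$ in $C^0$, and by \eqref{clock} the left side of
(B2) is at most $Ct^{3/4}\le a/2$.

The energy $\frac12\int|v|^2+\sigma|\partial\Omega_t|$ is conserved, and
$|\partial\Omega_t|=|\partial\Omega_*|+O(a)$. Proposition~\ref{velocity},
at times $0$ and $t$, gives the second part of \eqref{improved}. This
improves (B3). By maximality, $a(t_1)=\bar a$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\emph{Step 1. The limit.}
By \eqref{clock}, the solutions of Proposition~\ref{closed} exist on a
common interval $[0,T]$. On compact subsets of $(0,T]$ their radii are
bounded below, uniformly in $a_0$. There $X_\pm$ and $\Phi\circ X_\pm$ are
bounded with all $\alpha$ derivatives. The boundary equations and elliptic
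estimates then bound all time derivatives too. As $a_0\to0$, a subsequence
converges smoothly to an axisymmetric, globally potential solution on
$(0,T]$. It satisfies the estimates above, with $a_0Y_0$ replaced by $0$.
Its boundary components are embedded and disjoint by (B1), (B2) and
\eqref{clock}. Integrating \eqref{clock} from $a_0$ and passing to the
limit gives $t\asymp a^2\sqrt Y$.

The required solution is $(\Omega_{T-t},-v(T-t),p(T-t))$. We check the
assertions before this reversal, as $t\downarrow0$.

\emph{Step 2. Geometry and the collapse law.}
By \eqref{improved} and interpolation, $X_+\to X_*$ smoothly. By
\eqref{clock}, $\Gamma_-$ shrinks to $\gamma_*$. This proves (1).

About a point $y_0$ near $0$, the polar radius of the unit circle is
$1-\operatorname{Re}(y_0e^{-i\vartheta})+O(|y_0|^2)$. By \eqref{round} and
the inverse function theorem, there is a unique small $y_0=O(\eps)$ about
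which the radius of $Z$ has no first harmonic. The angular mean radius is
therefore $a(1+O(\eps))$, and it suffices to prove (2) and (3) for our $a$.
From $aa_t=\lambda q$ and \eqref{improved},
\[
\frac{dt}{da}\sim\sqrt{\frac{\pi L_*}{E_c}}\,a\sqrt Y,\qquad\text{so}\qquad
t\sim\frac12\sqrt{\frac{\pi L_*}{E_c}}\,a^2\sqrt Y .
\]
As $\log(\ell/a)\sim Y\sim\frac12|\log t|$, both formulas in (2) follow.

\emph{Step 3. Curvature asymptotics.}
Proposition~\ref{low} now reads $\|K\|_{-4}\le Ca^{4/3}$. Interpolation
gives $\|K\|_{C^2}=o(a)$. In unscaled variables, therefore,
\[
\cH=-\frac1a+g,\qquad
g=\frac Ka+\frac{n_\rho}\rho=-\frac{\cos(\alpha-\theta_0)}{R_*}+o(1)
\quad\text{in }C^2(\T).
\]
Since $dS=2\pi\rho a\,d\alpha$, we get $\|\cH\|_{L^2}^2\sim2\pi L_*/a$ and
$\|g\|_{L^2}^2\sim2\pi^2a/R_*$. The positive self-adjoint operator
$\mathsf B=a^2(1-\Delta_{\Gamma_-})$ satisfies
\[
\mathsf Bg=a^2g-g''-(a\tau_\rho/\rho)g'=g+o(1)\quad\text{uniformly}.
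\]
We have $|x^{3/4}-1|\le|x-1|$ for $x\ge0$, so the spectral theorem gives
$\|\mathsf B^{3/4}g-g\|_{L^2}=o(\|g\|_{L^2})$. Hence
\[
\|g\|_{H^{3/2}_{\rm sp}}\sim a^{-3/2}\|g\|_{L^2}
\sim(2\pi^2/R_*)^{1/2}a^{-1}.
\]
The constant $1/a$ has spectral norm $O(a^{-1/2})$. This proves (3).

\emph{Step 4. Energy concentration.}
By Proposition~\ref{velocity} and \eqref{improved}, the kinetic energy
tends to $E_c$. The same proposition and interior estimates give
$v=O(q)\to0$ outside any fixed neighbourhood of $\gamma_*$. The domains are
uniformly bounded. So every weak-$*$ limit of the energy measures has mass
$E_c$, is supported on $\gamma_*$, and is invariant under rotation about the
axis. The only such measure is the one in (4). \qed

\begin{thebibliography}{99}
\bibitem{AM} D. M. Ambrose and N. Masmoudi, \emph{The zero surface tension
limit of two-dimensional water waves}, Comm. Pure Appl. Math. 58 (2005),
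1287--1315.
\bibitem{BHL} J. T. Beale, T. Y. Hou and J. S. Lowengrub, \emph{Growth rates
for the linearized motion of fluid interfaces away from equilibrium},
Comm. Pure Appl. Math. 46 (1993), 1269--1301.
\bibitem{CS} D. Coutand and S. Shkoller, \emph{Well-posedness of the
free-surface incompressible Euler equations with or without surface
tension}, J. Amer. Math. Soc. 20 (2007), 829--930.
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial
Differential Equations of Second Order}, 2nd ed., Springer, 1983.
\bibitem{Go} J. M. Gordillo, A. Sevilla, J. Rodr\'iguez-Rodr\'iguez and
C. Mart\'inez-Baz\'an, \emph{Axisymmetric bubble pinch-off at high Reynolds
numbers}, Phys. Rev. Lett. 95 (2005), 194501.
\bibitem{HLS} T. Y. Hou, J. S. Lowengrub and M. J. Shelley, \emph{Removing
the stiffness from interfacial flows with surface tension}, J. Comput.
Phys. 114 (1994), 312--338.
\bibitem{IPTT} M. Ifrim, B. Pineau, D. Tataru and M. A. Taylor, \emph{Sharp
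Hadamard local well-posedness, enhanced uniqueness and pointwise
continuation criterion for the incompressible free boundary Euler
equations}, Ann. PDE 11 (2025); arXiv:2309.05625.
\bibitem{La} D. Lannes, \emph{Well-posedness of the water-waves equations},
J. Amer. Math. Soc. 18 (2005), 605--654.
\bibitem{LY} T. Luo and S. Yang, \emph{Cavity collapse and kinetic energy
concentration in three-dimensional free-boundary Euler flow},
arXiv:2610.23605.
\bibitem{LY2} T. Luo and S. Yang, \emph{Cavity collapse and vorticity
gradient blow-up in free-boundary Euler flow}, arXiv:2611.16868.
\bibitem{Ri} S. Richardson, \emph{Hele Shaw flows with a free boundary
produced by the injection of fluid into a narrow channel}, J. Fluid Mech.
56 (1972), 609--618.
\bibitem{SKZN} L. E. Schmidt, N. C. Keim, W. W. Zhang and S. R. Nagel,
\emph{Memory-encoding vibrations in a disconnecting air bubble}, Nature
Physics 5 (2009), 343--346.
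\bibitem{SZ1} J. Shatah and C. Zeng, \emph{Geometry and a priori estimates
for free boundary problems of the Euler equation}, Comm. Pure Appl. Math.
61 (2008), 698--744.
\bibitem{SZ3} J. Shatah and C. Zeng, \emph{Local well-posedness for fluid
interface problems}, Arch. Ration. Mech. Anal. 199 (2011), 653--705.
\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability
Properties of Functions}, Princeton University Press, 1970.
\bibitem{Ta} M. E. Taylor, \emph{Partial Differential Equations III:
Nonlinear Equations}, 2nd ed., Springer, 2011.
\end{thebibliography}
\end{document}
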